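# Optimal resampling weights for sequential Monte Carlo computation of tail probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Lai showed that sequential importance sampling and resampling with $m$ particles estimates a large deviation probability $p_n$ of a random walk with variance $p_n^2e^{o(n)}/m$. Under their hypotheses we construct resampling weights for which the relative variance is at most $e^{Cn/m}-1$, and we show that no weights do better, apart from the value of $C$. For nonlattice increments we find the best constant. When there is one dominating point, this constant is optimal among all unbiased estimates that use the same number of draws. We also replace their moment condition by a necessary and sufficient one, and determine how many particles are needed when it fails.

## 1. Introduction

Importance sampling for a rare event requires simulation under a changed measure, which is often impractical. Sequential importance sampling and resampling (SISR) can instead simulate $m$ paths under the original measure and steer them by resampling. Chan and Lai [5] studied this method for $p_n=P\{g(S_n/n)\ge b\}$, where $S_n$ is a $d$-dimensional random walk. Their Theorem 1 assumes a smoothness condition (C1) and a moment condition (C2). It gives weights for which the SISR estimate $\hat\alpha_{\rm B}$ is *logarithmically efficient*, that is, $m\operatorname{Var}(\hat\alpha_{\rm B})=p_n^2e^{o(n)}$ as $m,n\to\infty$. This leaves open the size of the factor $e^{o(n)}$, the number of particles needed for a given accuracy, and the necessity of the hypotheses.

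We answer these questions in Section 3, using the moment bounds of Section 2. Theorem 1 gives a necessary and sufficient condition for logarithmic efficiency. Theorem 2 shows, under (C1) and (C2) or under conditions that allow corners and heavier tails, that the best weights satisfy
$$e^{cn/m}-1\le \operatorname{Var}(\hat\alpha_{\rm B})/p_n^2\le e^{Cn/m}-1\qquad\text{for all } m\ge1 \text{ and all large } n .$$
Thus $e^{o(n)}$ can be replaced by a multiple of $n$ when $m\ge n$, and by nothing smaller. Theorem 3 identifies the best constant. Theorem 4 shows that polynomially many particles still give a consistent estimate when logarithmic efficiency is impossible, and finds the exponent. Theorem 5 treats Markov random walks. Section 4 gives two examples, including one from [5] that violates (C2).

The closest earlier work is of three kinds.

(a) The particle method is due to Del Moral and Garnier [9]. Exponential rates for particle and splitting estimates were studied by Cai and Dupuis [2] and Dean and Dupuis [8].

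(b) Variance bounds linear in the time horizon were proved by Cérou, Del Moral and Guyader [3] and Whiteley, Kantas and Jasra [20], under mixing or drift conditions on the Feynman–Kac model. Golowich et al. [11] bound the sampling error in terms of the distance from the weights to the exact conditional probabilities. Lemma 1 below is in this tradition. The main task here is to construct weights to which it applies without loss. They combine the mixtures of exponential twists in [4] with a kernel that narrows as the horizon approaches.

(c) Chraibi et al. [7] expressed the optimal weights, for fixed $n$ and $m\to\infty$, through the unknown conditional probabilities, and tested approximations to them numerically. Webber, Aristoff and Simpson [19] proved variance lower bounds for weighted ensemble methods. Lemma 2 builds on both ideas. The effect of unobserved tails, which drives Theorem 4, was studied for $p_n$ by Huang, Lam and Liu [13] and for the rate function by Namkoong, Ma and Glynn [16].

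## 2. SISR and moment bounds via martingale representations

Let $\mathbf Y_t=(Y_1,\dots,Y_t)$, $\mathcal F_t=\sigma(\mathbf Y_t)$ and $E_t=E(\cdot\,|\mathcal F_t)$. Let $A\in\mathcal F_n$, $\alpha=P(A)>0$ and $f_t=E_t\mathbf 1_A$. Any positive resampling weights can be written as $w_t=V_t/V_{t-1}$, where $V_t=V_t(\mathbf Y_t)>0$ and $V_0$ is a constant.

At stage $t$, each of $m$ paths $\mathbf Y^{(i)}_{t-1}$ is extended by one step under $P$, giving $\tilde{\mathbf Y}^{(i)}_t$. Then $m$ paths $\mathbf Y_t^{(i)}$ are drawn from these with replacement, with probabilities proportional to $w_t(\tilde{\mathbf Y}_t^{(i)})$. Let $\bar w_t$ be the average of these weights and $Z_t=V_0\bar w_1\cdots\bar w_t$. For a function $\zeta\ge0$ of $\mathbf Y_t$, put
$$\gamma_t(\zeta)=\frac1m\sum_{i=1}^m X_i,\qquad X_i=Z_{t-1}\frac{\zeta(\tilde{\mathbf Y}^{(i)}_t)}{V_{t-1}(\mathbf Y^{(i)}_{t-1})},\tag{2.1}$$
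and $\gamma_0(\zeta)=\zeta$. Then $\gamma_t(V_t)=Z_t$, and $\hat\alpha_{\rm B}=\gamma_n(\mathbf 1_A)$ is the bootstrap resampling estimate (2.3) of [5], with $\tilde Q=P$.

Let $\mathcal G_t$ be generated by the simulation up to, but not including, the resampling at stage $t$. Given $\mathcal G_{t-1}$, the $X_i$ are i.i.d. Summing over the possible parents gives
$$E(X_1^q\,|\,\mathcal G_{t-1})=Z_{t-1}^{q-1}\,\gamma_{t-1}\big(E_{t-1}\zeta^q/V_{t-1}^{q-1}\big),\qquad q\ge1.\tag{2.2}$$
In particular, $\gamma_s(E_s\zeta)$, $0\le s\le t$, is a martingale with mean $E\zeta$. Separating equal and distinct indices gives, as in [3],
$$E[\gamma_t(\zeta)\gamma_t(\tilde\zeta)|\mathcal G_{t-1}]=\Big(1-\frac1m\Big)\gamma_{t-1}(E_{t-1}\zeta)\gamma_{t-1}(E_{t-1}\tilde\zeta)+\frac{Z_{t-1}}m\gamma_{t-1}\Big(\frac{E_{t-1}(\zeta\tilde\zeta)}{V_{t-1}}\Big).\tag{2.3}$$

**Lemma 1.** *Let $1<q\le2$, and suppose that*
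$$E_sV_t\le C_0V_s\quad(0\le s\le t\le n),\qquad E_{t-1}V_t^q\le C_1V_{t-1}^q\quad(1\le t\le n).\tag{2.4}$$
*If $\zeta$ is $\mathcal F_t$-measurable and $0\le\zeta\le V_t$, then*
$$E|\gamma_t(\zeta)-E\zeta|^q\le(C_0V_0)^q\{\exp(16C_0^qC_1t/m^{q-1})-1\}.\tag{2.5}$$

*Proof.* The $s$th increment of $\gamma_s(E_s\zeta)$ is an average of $m$ conditionally i.i.d. centered variables. By (2.2) and (2.4), each has conditional $q$th absolute moment at most $2^qC_0^qC_1Z_{s-1}^q$. Martingale differences satisfy $E|\sum d_i|^q\le2\sum E|d_i|^q$ [18]. Hence, with $a=8C_0^qC_1m^{1-q}$,
$$E|\gamma_t(\zeta)-E\zeta|^q\le a\sum_{s<t}EZ_s^q .$$
Taking $\zeta=V_t$ gives $EZ_t^q\le2(C_0V_0)^q+2a\sum_{s<t}EZ_s^q$. By induction, $EZ_t^q\le2(C_0V_0)^q(1+2a)^t$. Substituting this in the display proves (2.5). ∎

Condition (2.4) is preserved under sums and mixtures of sequences $V$, by Minkowski's inequality.

**Lemma 2.** *Let $\rho_t=E_{t-1}f_t^2/V_{t-1}$ and $a_t=E(E_{t-1}f_t^2)^{1/2}$. For all weights and all $m$,*
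$$\operatorname{Var}(\hat\alpha_{\rm B})=\frac1m\sum_{t=1}^n\Big(1-\frac1m\Big)^{n-t}\big\{E[Z_{t-1}\gamma_{t-1}(\rho_t)]-\alpha^2\big\},\tag{2.6}$$
$$E[Z_{t-1}\gamma_{t-1}(\rho_t)]\ge a_t^2\ge\alpha^2,\tag{2.7}$$
$$\operatorname{Var}(\hat\alpha_{\rm B})\ge\frac{\alpha^2(\log\alpha)^2}{mn}.\tag{2.8}$$

*Proof.* Iterating (2.3) with $\zeta=\tilde\zeta=f_t$ gives (2.6). Since $\gamma_t$ is a positive linear functional, the Cauchy–Schwarz inequality gives
$$Z_t\gamma_t(\zeta^2/V_t)\ge\gamma_t(\zeta)^2 .$$
Together with Jensen's inequality, this proves (2.7).

Let $\sigma_t^2=\operatorname{Var}(f_t|\mathcal F_{t-1})$. Using the last display twice, we get
$$m\operatorname{Var}(\gamma_t(f_t)|\mathcal G_{t-1})=Z_{t-1}\gamma_{t-1}(\rho_t)-\gamma_{t-1}(f_{t-1})^2\ge Z_{t-1}\gamma_{t-1}(\sigma_t^2/V_{t-1})\ge\gamma_{t-1}(\sigma_t)^2 .$$
Therefore $m\operatorname{Var}(\hat\alpha_{\rm B})\ge\sum_t(E\sigma_t)^2\ge n^{-1}(\sum_tE\sigma_t)^2$. By Jensen's inequality and $\log(1+x^2)\le x$,
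$$\alpha\log\frac1\alpha=\sum_tE\Big[f_t\log\frac{f_t}{f_{t-1}}\Big]\le\sum_tE\Big[f_{t-1}\log\Big(1+\frac{\sigma_t^2}{f_{t-1}^2}\Big)\Big]\le\sum_tE\sigma_t .$$
This proves (2.8). ∎

The order $(\log\alpha)^2$ in (2.8) is familiar from idealized splitting [15]. Here it is a lower bound for every process and every event.

## 3. Optimal SISR for small tail probabilities

Let $\xi_1,\xi_2,\dots$ be i.i.d. with a distribution $F$ on $\mathbf R^d$ that is not supported in a hyperplane. Put
$$S_n=\xi_1+\dots+\xi_n,\quad \psi(\theta)=\log Ee^{\theta'\xi_1},\quad \Theta=\{\psi<\infty\},\quad \phi(\mu)=\sup_\theta\{\theta'\mu-\psi(\theta)\},$$
and assume $0\in\Theta^o$. Write $\mu_\theta=\nabla\psi(\theta)$, and let $\theta_\mu$ be the inverse map on the open set $\nabla\psi(\Theta^o)$. Under $P^\theta$ the increments have law $dF_\theta=e^{\theta'x-\psi(\theta)}dF$.

Let $\Gamma$ be a closed set with $\mu_0\notin\Gamma$ and $I=\inf_\Gamma\phi<\infty$. Put $A=\{S_n/n\in\Gamma\}$ and $p_n=P(A)$. The set $D=\{\mu\in\Gamma:\phi(\mu)=I\}$ of *dominating points* is a compact subset of $\partial\Gamma$. Throughout, $n$ is large, and $c,C$ are positive constants that do not depend on $m$, $n$ or $t$.

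In [5], $\Gamma=\{g\ge b\}$ and the hypotheses are as follows.

**(C1)** $g$ is twice continuously differentiable, and $\nabla g\ne0$ at the points of $\nabla\psi(\Theta^o)$ where $g=b$.

**(C2)** $Ee^{2\kappa\|\xi_1\|}<\infty$, where $\kappa=\sup\{\|\theta\|:\phi(\mu_\theta)\le I\}$.

The conclusion there is
$$m\operatorname{Var}(\hat\alpha_{\rm B})=p_n^2e^{o(n)}\qquad\text{as } m,n\to\infty.\tag{3.1}$$

Several of our lower bounds apply well beyond SISR. Let $p_n(G)$ be the value of $p_n$ when $F$ is replaced by $G$. An *unbiased estimate based on $mn$ draws* is a function $\hat\alpha$ of $mn$ i.i.d. increments and of independent random numbers, such that $E_G\hat\alpha=p_n(G)$ for every $G\ll F$. The function may depend on $F$ in any way. Every SISR estimate is of this kind. The Cauchy–Schwarz inequality gives, as in [6],
$$E\hat\alpha^2\ge p_n(G)^2\Big\{\int(dG/dF)^2dF\Big\}^{-mn}.\tag{3.2}$$

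### 3.1. A necessary and sufficient condition for logarithmic efficiency

Define
$$\phi_2(\mu)=\sup\{\theta'\mu-\psi(\theta):2\theta\in\Theta\},\qquad I_2=\inf_\Gamma\phi_2\le I.\tag{3.3}$$
Like $\phi$, the function $\phi_2$ has compact level sets.

**Lemma 3.** *Suppose $\phi_2>a$ on a closed set $\Delta$. There are $\vartheta_1,\dots,\vartheta_J\in\Theta/2$, not depending on $n$, such that the martingale*
$$V_t=\sum_{j=1}^J\exp\{\vartheta_j'S_t-t\psi(\vartheta_j)-na\}\tag{3.4}$$
*satisfies $V_n\ge1$ on $\{S_n/n\in\Delta\}$. It satisfies (2.4) with $q=2$ and constants that do not depend on $n$.*

*Proof.* The open half-spaces $\{\mu:\theta'\mu-\psi(\theta)>a\}$, $\theta\in\Theta/2$, cover $\Delta$. Those given by a small multiple of the $2d$ signed coordinate vectors cover all but a compact set. So there is a finite subcover. Each term of (3.4) satisfies (2.4). ∎

The same argument gives the Chernoff bound $P\{S_n/n\in\Delta\}\le Ce^{-na}$ when $\phi>a$ on $\Delta$.

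**Theorem 1.** (a) *There are resampling weights for which $m\operatorname{Var}(\hat\alpha_{\rm B})\le e^{-2nI_2+o(n)}$ as $m,n\to\infty$.*

(b) *For each fixed $m$, uniformly over all unbiased estimates based on $mn$ draws,*
$$E\hat\alpha^2\ge\exp\{-2n\inf_{\Gamma^o}\phi_2-o(n)\}.$$

(c) *Suppose that $\phi$ and $\phi_2$ have the same infima over $\Gamma^o$ as over $\Gamma$. Then (3.1) is attainable if and only if $I_2=I$.*

*Proof.* (a) For $a<I_2$, Lemmas 1 and 3 give $m\operatorname{Var}(\hat\alpha_{\rm B})\le C_ane^{-2na+C_an/m}$. Let $a\uparrow I_2$ so slowly that $C_a^2\le\min(m,n)$.

(b) Let $\{\theta_j\}$ be a countable dense subset of the complement of $\bar\Theta/2$. Since $e^{\theta_j'x}\notin L^2(F)$, there is $h_j\ge0$ of unit norm in $L^2(F)$ with $\int e^{\theta_j'x}h_j\,dF=\infty$. Let $h$ be the multiple of $1+\sum2^{-j}h_j$ with $\int h\,dF=1$, and let $dG=(1-\varepsilon+\varepsilon h)\,dF$.

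The domain of the cumulant generating function $\psi_G$ is convex, contains $\Theta/2$ and contains no $\theta_j$. It therefore lies in $\bar\Theta/2\subset\Theta^o$. Also $\psi_G\ge\psi+\log(1-\varepsilon)$. Hence the rate function of $G$ is at most $\phi_2-\log(1-\varepsilon)$. Cramér's lower bound for open sets [10] and (3.2) give
$$\liminf_n n^{-1}\log E\hat\alpha^2\ge-2\inf_{\Gamma^o}\phi_2+2\log(1-\varepsilon)-m\varepsilon^2\int h^2dF .$$
Now let $\varepsilon\to0$.

(c) Here $p_n=e^{-nI+o(n)}$. If $I_2=I$, apply (a) and (2.8). If $I_2<I$, the bound in (b) persists when $m\to\infty$ slowly enough, and this contradicts (3.1). ∎

To compare this with [5], assume (C2). Let $\hat\phi(\mu)$ be the maximum of $\theta'\mu-\psi(\theta)$ over $\|\theta\|\le\kappa$, attained at $\hat\theta=\hat\theta_\mu$. Then $\mu=\mu_{\hat\theta}+s\hat\theta$ with $s\ge0$. If $s>0$, then $\|\hat\theta\|=\kappa$, and $\phi(\mu_{\hat\theta})\ge I$ by the definition of $\kappa$. Thus
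$$\hat\phi(\mu)=\phi(\mu)\ \text{ if }s=0,\qquad \hat\phi(\mu)\ge I+s\kappa^2\ \text{ if }s>0.\tag{3.5}$$
Since $\hat\phi\le\phi_2\le\phi$, condition (C2) implies $I_2=I$. It also implies that $\phi_2>I$ on $\Gamma\setminus D$, and that $D\subset\{\mu_\theta:\|\theta\|\le\kappa\}$.

### 3.2. The optimal order of the variance

We use the following conditions.

**(B1)** $D\subset\nabla\psi(\Theta^o)$, and there are $c_0,\delta_0>0$ such that $\Gamma\cap B(\mu,r)$ contains a ball of radius $c_0r$ whenever $\mu\in\Gamma$, $\operatorname{dist}(\mu,D)\le\delta_0$ and $r\le\delta_0$.

**(B2)** $2\theta_\mu\in\Theta^o$ for $\mu\in D$, and $\phi_2>I$ on $\Gamma\setminus D$.

The geometric part of (B1) holds for all Lipschitz domains. No curvature condition is imposed, and $D$ may be infinite. Condition (B2) is the strict form of $I_2=I$. By (3.5), conditions (C1) and (C2) imply (B1). They also imply (B2), unless $2\theta_\mu\in\partial\Theta$ for some $\mu\in D$.

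Assume (B1), and fix $q\in(1,2]$ such that $q\theta_\mu\in\Theta^o$ on $D$. Such a $q$ exists by compactness, and under (B2) we take $q=2$. Let $U=\{\operatorname{dist}(\cdot,D)\le\delta\}$ and $U'=\{\operatorname{dist}(\cdot,D)<\delta/2\}$. Here $\delta\le\delta_0$ is so small that $\mu_0\notin U$ and $T=\{\theta_\mu:\mu\in U\}$ is a compact set with $qT\subset\Theta^o$.

Put $A'=\{S_n/n\in\Gamma\cap U'\}$ and $A''=A\setminus A'$. Then $P(A'')\le Ce^{-n(I+\eta)}$ for some $\eta>0$. Define
$$u_k(z)=(k+1)^{-d/2}\Big(1+\frac{\|z\|}{\sqrt{k+1}}\Big)^{-d-1},\qquad L_t(\mu)=e^{\theta_\mu'S_t-t\psi(\theta_\mu)},$$
$$V_t'=\int L_t(\mu)\,u_{n-t}(S_t-t\mu)\,\pi_n(d\mu),\qquad \pi_n(d\mu)=n^de^{-n\phi(\mu)}\mathbf 1_{\Gamma\cap U}(\mu)\,d\mu.\tag{3.6}$$
Let $N_k(\cdot;\theta)$ be the centered normal density with covariance $k\nabla^2\psi(\theta)$. The next lemma is proved in the Appendix.

**Lemma 4.** *Let $\bar S_k=S_k-k\mu_\theta$. The following hold uniformly for $\theta$ in a compact subset of $\Theta^o$.*

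(i) *$E^\theta u_k(z+\bar S_j)\le Cu_{k+j}(z)$ for all $j,k\ge0$ and all $z$.*

(ii) *There is $\ell$ such that, for each $R$, $P^\theta\{\|\bar S_k-z\|\le\ell\}\ge ck^{-d/2}$ when $\|z\|\le R$ and $k$ is large.*

(iii) *Suppose $F$ is nonlattice, that is, $|Ee^{iv'\xi_1}|<1$ for $v\ne0$. Then for each cube $Q$, $P^\theta\{\bar S_k\in z+Q\}=\operatorname{vol}(Q)N_k(z;\theta)+o(k^{-d/2})$ uniformly in $z$.*

**Lemma 5.** *Under (B1), $V'$ satisfies (2.4), and $V'_t\le W(\xi_t)V'_{t-1}$ for a fixed function $W\in L^q(F)$. Moreover,*
$$\mathbf 1_{A'}\le CV_n',\qquad cn^{-d/2}e^{-nI}\le V_0'\asymp p_n.\tag{3.7}$$

*Proof.* A change of measure and Lemma 4(i) give $E_sV'_t\le CV_s'$. Since $u_{k-1}(z+x)\le2^{d/2}(1+\|x\|)^{d+1}u_k(z)$, we may take $W(x)=C(1+\|x\|)^{d+1}\sup_{\theta\in T}e^{\theta'x}$. This is in $L^q(F)$ because $qT$ is a compact subset of $\Theta^o$.

Next, $e^{-n\phi(\mu)}L_n(\mu)=e^{\theta_\mu'(S_n-n\mu)}$. For $\nu\in\Gamma\cap U'$, the set $\Gamma\cap U\cap B(\nu,1/n)$ has volume at least $cn^{-d}$, by (B1). Taking $\nu=S_n/n$ gives $V_n'\ge c$ on $A'$. Taking $\nu\in D$ gives $V_0'\ge cn^{-d/2}e^{-nI}$. Hence $p_n\le CEV_n'+P(A'')\le CV_0'$.

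Conversely, let $R=\ell/c_0$ and $\mu\in\Gamma\cap U$. The set $n\Gamma\cap B(n\mu,R)$ contains a ball of radius $\ell$. By a change of measure and Lemma 4(ii),
$$P(A,\ \|S_n-n\mu\|\le R)\ge cn^{-d/2}e^{-n\phi(\mu)} .$$
Integrating against $n^dd\mu$ over $\Gamma\cap U$ gives $p_n\ge cV_0'$. ∎

If $\phi_2>I$ on $\Gamma\setminus D$, then after decreasing $\eta$ we have $\phi_2>I+\eta$ on $\Gamma\setminus U'$. Let $V''$ be the martingale (3.4) for this set, with $a=I+\eta$. Then $\mathbf 1_{A''}\le V_n''$ and $V_0''=o(p_n)$.

**Theorem 2.** *Assume either (B1) and (B2), or (C1) and (C2). The following hold for all $m\ge1$ and all large $n$.*

(a) *There are weights, not depending on $m$, for which*
$$\operatorname{Var}(\hat\alpha_{\rm B})\le p_n^2(e^{Cn/m}-1).$$
*Under (B1) and (B2) they are given by $V=V'+V''$.*

(b) *For all weights, $\operatorname{Var}(\hat\alpha_{\rm B})\ge p_n^2(e^{cn/m}-1)$. Every unbiased estimate based on $mn$ draws satisfies $E\hat\alpha^2\ge(2d)^{-2}p_n^2e^{cn/m}$.*

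*Proof.* (a) Under (B1) and (B2), $V$ satisfies (2.4) with $q=2$, and we have $\mathbf 1_A\le CV_n$ and $V_0\le Cp_n$. Apply Lemma 1, together with $C(e^x-1)\le e^{Cx}-1$ for $C\ge1$. The Appendix gives a proof under (C1) and (C2) that covers the case $2\theta_\mu\in\partial\Theta$.

(b) There is $r>0$ such that each $\mu\in\Gamma$ satisfies $v'(\mu-\mu_0)\ge r$ for one of the $2d$ signed coordinate vectors $v$. For some such $v$, the event $A\cap\{v'(S_n/n-\mu_0)\ge r\}$ has probability at least $p_n/2d$.

Let $G=F_{sv}$ with $s>0$ small. Then $p_n(G)\ge(p_n/2d)e^{n(rs-Cs^2)}$ and $\int(dG/dF)^2dF\le e^{Cs^2}$. Taking $s=s_0/m$ in (3.2), with $s_0$ small, proves the second assertion. That assertion implies the first when $n/m$ exceeds a constant. Otherwise the first follows from (2.8), since $p_n\le e^{-cn}$. ∎

Thus order $n^2$ draws are necessary and sufficient for bounded relative variance. The order $\sqrt n\,p_n^2$, which defines asymptotic optimality in [4, 5], cannot be reached by resampling alone.

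### 3.3. The optimal constant

Assume (B1) and (B2). Put
$$\omega(\mu)=e^{\psi(2\theta_\mu)/2-\psi(\theta_\mu)},\qquad \bar\omega_n=E[\omega(S_n/n)\,|\,A'],\qquad K_n=\bar\omega_n^2-1 .$$
Since $\omega$ is continuous and exceeds 1 on $U$, the numbers $K_n$ are bounded away from $0$ and $\infty$. With $V=V'+V''$ and $0<\varepsilon<1$, define
$$H_t=\int\omega(\mu)L_t(\mu)N_{n-t+1}(S_t-t\mu;\theta_\mu)\,\pi_n(d\mu),\qquad V_t^\varepsilon=H_t+\varepsilon V_t.\tag{3.8}$$

**Theorem 3.** *Assume (B1) and (B2), and let $F$ be nonlattice. Let $n\to\infty$ and $m/n\to\infty$.*

(a) *The weights given by $V^\varepsilon$ satisfy $m\operatorname{Var}(\hat\alpha_{\rm B})\le(K_n+C\varepsilon+o(1))np_n^2$, where $C$ does not depend on $\varepsilon$.*

(b) *For all weights, $m\operatorname{Var}(\hat\alpha_{\rm B})\ge(K_n-o(1))np_n^2$.*

(c) *If $D=\{\mu_*\}$ and $\theta_*=\theta_{\mu_*}$, then $K_n\to K=e^{\psi(2\theta_*)-2\psi(\theta_*)}-1$. Every unbiased estimate based on $mn$ draws then satisfies $m\operatorname{Var}(\hat\alpha)\ge(K-o(1))np_n^2$.*

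Letting $\varepsilon\to0$ slowly in (a) attains the bounds in (b) and (c).

*Proof.* For a continuous function $a$ on $U$, put
$$\tilde f_t^{\,a}=\int a(\mu)L_t(\mu)N_{n-t+2}\big(S_{t-1}-(t-1)\mu;\theta_\mu\big)\,\pi_n(d\mu),\qquad \tilde f_t=\tilde f_t^{\,1}.$$
Fix $\tau\in(0,1/2)$. We show in the Appendix that, uniformly in $1\le t\le(1-\tau)n$,
$$E\big|E_t[a(S_n/n)\mathbf 1_{A'}]-\tilde f_t^{\,a}\big|=o(p_n).\tag{3.9}$$
In this range it follows that $EH_{t-1}=E\tilde f_t^{\,\omega}=(\bar\omega_n+o(1))p_n$. Minkowski's inequality gives $E_{t-1}\tilde f_t^2\le H_{t-1}^2$.

We also have $|f_t-\tilde f_t|\le W(\xi_t)V_{t-1}$ for a fixed $W\in L^2(F)$. So for every $R$,
$$E[(f_t-\tilde f_t)^2/V_{t-1}]\le R\,E|f_t-\tilde f_t|+Cp_nE[W^2(\xi_1);W(\xi_1)>R].$$
By (3.9), this implies
$$E[(f_t-\tilde f_t)^2/V_{t-1}]=o(p_n).\tag{3.10}$$

(a) Since $\varepsilon V\le V^\varepsilon\le CV$, the sequence $V^\varepsilon$ satisfies (2.4). Also $\rho_t=E_{t-1}f_t^2/V^\varepsilon_{t-1}\le C_\varepsilon V^\varepsilon_{t-1}$. By Lemma 1, $Z_{t-1}$ and $\gamma_{t-1}(\rho_t)$ have variances $O(p_n^2n/m)$. Hence
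$$E[Z_{t-1}\gamma_{t-1}(\rho_t)]=EV^\varepsilon_{t-1}\,E\rho_t+o(p_n^2),$$
which is at most $C_\varepsilon p_n^2$ for every $t$.

For $t\le(1-\tau)n$ we have $EV_{t-1}^\varepsilon\le(\bar\omega_n+C\varepsilon+o(1))p_n$. By (3.10),
$$E\rho_t\le E[\tilde f_t^2/H_{t-1}]+o(p_n)\le(\bar\omega_n+o(1))p_n .$$
Substitute these bounds in (2.6) and let $\tau\to0$.

(b) Let $\tau n\le t\le(1-\tau)n$. By (3.10) and the Cauchy–Schwarz inequality, $a_t=E(E_{t-1}\tilde f_t^2)^{1/2}+o(p_n)$.

Let $\vartheta=\theta_\nu$, where $\nu$ is a measurably chosen point of $U$ nearest to $S_{t-1}/(t-1)$. Put $h=e^{\vartheta'\xi_t-\psi(2\vartheta)/2}$. Since $E_{t-1}h^2=1$, we obtain $a_t\ge E(\tilde f_th)-o(p_n)$. Moreover,
$$E(\tilde f_th)=\int E^{\theta_\mu}\Big[N_{n-t+2}(\bar S_{t-1};\theta_\mu)\,e^{\psi(\theta_\mu+\vartheta)-\psi(\theta_\mu)-\psi(2\vartheta)/2}\Big]\pi_n(d\mu).$$
Under $P^{\theta_\mu}$, the bounded exponential factor tends to $\omega(\mu)$ in probability, uniformly in $\mu$. The density is $O(n^{-d/2})$, and $\pi_n$ has total mass $O(n^{d/2}p_n)$. Hence $E(\tilde f_th)=EH_{t-1}+o(p_n)$, and $a_t\ge(\bar\omega_n-o(1))p_n$. Apply (2.6) and (2.7), and let $\tau\to0$.

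(c) Given $A'$, $S_n/n\to\mu_*$ in probability, so $K_n\to K$. By (3.9) with $t=1$, the law of $\xi_1$ given $A$ converges to $F_{\theta_*}$ in total variation.

Let $h$ be bounded with $\int h\,dF=0$, and let $dG=(1+h/m)\,dF$. Jensen's inequality gives
$$p_n(G)\ge p_n\exp\{nE[\log(1+h(\xi_1)/m)\,|\,A]\}.$$
By (3.2),
$$\log\frac{E\hat\alpha^2}{p_n^2}\ge\frac nm\Big\{2\int h\,dF_{\theta_*}-\int h^2dF-o(1)\Big\}.$$
As $h\to dF_{\theta_*}/dF-1$ in $L^2(F)$, the difference of the two integrals tends to $K$. ∎

### 3.4. Increments with heavier tails

When $I_2<I$, the variance is dominated by very unlikely outcomes of the simulation. Polynomially many particles nevertheless give a small relative error. Under (B1), put
$$q_*=\sup\{q:q\theta_\mu\in\Theta\text{ for all }\mu\in D\}>1,\qquad \beta_*=\max\Big\{1,\frac1{q_*-1}\Big\}.$$

**Theorem 4.** *Assume only (B1).*

(a) *If $m\ge n^\beta$ with $\beta>\beta_*$, then the weights given by $V'$ satisfy $E|\hat\alpha_{\rm B}/p_n-1|\to0$.*

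(b) *If $D=\{\mu_*\}$ and $m\le n^\beta$ with $0\le\beta<\beta_*$, then along a subsequence, every nonnegative unbiased estimate based on $mn$ draws satisfies $\hat\alpha/p_n\to0$ in probability.*

*Proof.* (a) Choose $q\le2$ with $q<q_*$ and $\beta(q-1)>1$. Apply Lemmas 1 and 5 to $\gamma_n(\mathbf 1_{A'})$. The remainder $\gamma_n(\mathbf 1_{A''})$ is nonnegative and has mean $o(p_n)$.

(b) It suffices to find laws $G=G_n\ll F$ such that $p_n(G)=o(p_n)$ and the total variation distance between $G^{\otimes mn}$ and $F^{\otimes mn}$ tends to 0. Markov's inequality under $G$ then gives the conclusion. We may take $\delta$ as small as we wish.

Suppose first that $\beta<1$. Let $G=F_{-sv}$, where $v=\mu_*-\mu_0$ and $s=n^{-\tau}$ with $(1+\beta)/2<\tau<1$. The distance tends to 0 because $mns^2\to0$. On $A'$, the likelihood ratio of $n$ increments is at most $e^{-cns}$, which tends to 0. Each fixed moment of this ratio is bounded, so Hölder's inequality gives $P_G(A'')\le CP(A'')^{1/r}=o(p_n)$ for $r>1$ close to 1. Hence $p_n(G)=o(p_n)$.

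In the remaining case, $q_*<2$ and $(1+\beta)(q_*-1)<q_*$. By the definition of $q_*$, there is a sequence $x\to\infty$ along which the slab $B=\{z:x<\theta_*'z\le x+1\}$ satisfies $F(B)=e^{-q_*x+o(x)}$. Then $F_{\theta_*}(B)=e^{-(q_*-1)x+o(x)}$.

Take $n=\lceil e^{(q_*-1+\varepsilon)x}\rceil$, with $\varepsilon>0$ so small that $mnF(B)\to0$. Let $G=F(\cdot\,|B^c)$, so that the distance tends to 0. Given $r>1$, Hölder's inequality gives $F_\theta(B)\ge cF_{\theta_*}(B)^r$ for $\theta\in T$, provided $\delta$ is small. For $r$ close to 1, this yields $nF_\theta(B)\ge n^c$. By (3.7) and $u_0\le1$,
$$P(A',\ \xi_i\notin B\text{ for all }i\le n)\le C\int(1-F_{\theta_\mu}(B))^n\pi_n(d\mu)\le Cn^{d/2}p_ne^{-n^c}.$$
Since $P(A'')=o(p_n)$ and $F(B^c)^n\to1$, we get $p_n(G)=o(p_n)$. ∎

### 3.5. Markovian extensions

Let $(X_t,S_t)$ be a Markov additive process that is uniformly recurrent, as in Theorem 3 of [5]. This means that for some probability measure $\lambda$ and constants $0<b_0\le b_1$,
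$$b_0\lambda\le P\{(X_1,\xi_1)\in\cdot\,|X_0=x\}\le b_1\lambda\qquad\text{for all }x .$$
Let $F$ be the $\xi$-marginal of $\lambda$. Let $\Theta$ be the domain of its moment generating function, with $0\in\Theta^o$. For $\theta\in\Theta^o$, let $e^{\psi(\theta)}$ be the maximal eigenvalue of the operator $h\mapsto E_x[e^{\theta'\xi_1}h(X_1)]$, and assume that $\nabla^2\psi$ is positive definite. Define $\phi$, $\phi_2$ and the weights from this $\psi$. No eigenfunctions appear in the weights.

**Theorem 5.** *In this setting Theorem 1(a) and Theorem 4(a) hold, and so does Theorem 2(a) under (B1) and (B2). For all weights, $m\operatorname{Var}(\hat\alpha_{\rm B})\ge cnp_n^2$.*

*Proof.* We use two standard facts [12, 14], which hold uniformly in the initial state and for $\theta$ in compact subsets of $\Theta^o$.

First, the twisted process $P^\theta$ is uniformly recurrent. Its likelihood ratio over $(s,t]$ is within a factor $b_1/b_0$ of $e^{\theta'(S_t-S_s)-(t-s)\psi(\theta)}$.

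Second, $\psi$ is analytic, and for small $v$ and some $\rho<1$,
$$E^\theta e^{iv'S_k}=e^{k\{\psi(\theta+iv)-\psi(\theta)\}}(1+O(\|v\|))+O(\rho^k).$$

The second fact gives (A.1) of the Appendix for small $r$. The first gives $E^\theta e^{v'\bar S_j}\le Ce^{Cj\|v\|^2}$ for small $v$, and hence $E^\theta\|\bar S_j\|^{d+1}\le Cj^{(d+1)/2}$. By uniform recurrence, the joint law of two consecutive blocks of increments is at most a constant times the product of their laws. These are all the properties used to prove Lemma 4(i) and (ii).

The changes of measure in Lemmas 3 and 5 acquire only bounded factors, and $E_{t-1}W^q(\xi_t)\le b_1\int W^qdF$. The three upper bounds therefore follow from Lemma 1 as before. The lower bound follows from (2.8). ∎

### 3.6. Discussion

We have measured cost by the number of simulated increments. In general our weights involve a $d$-dimensional integral, whose evaluation is not counted, although they have a closed form in Example 1. The upper bounds are for bootstrap resampling with our weights, not with those of [5]. The exact constant is established only for nonlattice i.i.d. increments under (B2). The boundary crossing probabilities of [5] are not treated here.

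## 4. Illustrative examples

**Example 1.** Let $d=1$, $\Gamma=[b,\infty)$ and $2\theta_b\in\Theta^o$. A single term of (3.6) suffices:
$$V_t=e^{\theta_b(S_t-nb)+(n-t)\psi(\theta_b)}\,u_{n-t}(S_t-tb).$$
Indeed, $\mathbf 1_A\le CV_n$ and $V_0\asymp p_n$, and (2.4) holds as in Lemma 5.

For standard exponential increments and $b>1$, we have $\theta_b=1-1/b$ and $I=b-1-\log b$. Condition (C2) fails as soon as $b\ge3/2$, because then $\phi(\mu_{-1/2})<I$. There are three regimes.

- If $b<2$, the optimal relative variance is asymptotic to $Kn/m$ when $m/n\to\infty$, where $K=(b-1)^2/\{b(2-b)\}$.
- If $b=2$, then $I_2=I$ and logarithmic efficiency is still attainable.
- If $b>2$, then $I_2=b/2-\log2<I$ and it is not attainable. Here $\beta_*=b-1$, so the threshold for consistent estimation is $n^{b+o(1)}$ draws. This matches the sample size derived heuristically in [13] for the empirical plug-in estimate.

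**Example 2.** Example 4 of [5] concerns a self-normalized sum. There $\xi=(X,X^2)$, where $X$ is an equal mixture of $N(1,1)$ and $N(-1,1)$, and
$$\Gamma=\{(y,v):v\ge0,\ y\ge\sqrt{v/2}\},\qquad \Theta=\{\theta_2<1/2\},\qquad I\approx0.324 .$$
For $\theta=(1/4,0)$ we have $\phi(\mu_\theta)\le\theta'\mu_\theta\le1/8<I$. So $\kappa\ge1/4$, and (C2) fails because $Ee^{X^2/2}=\infty$.

Our conditions do hold. The rate function is finite only on $\{v>y^2\}=\nabla\psi(\Theta)$. Hence $D$ lies on the smooth curve $v=2y^2$, $y>0$, and (B1) follows. Decreasing $v$ slightly stays within $\Gamma$, so $\theta_2=\partial\phi/\partial v\le0$ on $D$. Thus $2\theta_\mu\in\Theta^o$ there.

For $(y,v)\in\Gamma$, convex duality gives
$$\phi_2(y,v)\ge\sup_{\theta_2\le0}\{\theta_1y+\theta_2v-\psi(\theta)\}=\min_{v'\le v}\phi(y,v')\ge I .$$
Equality forces $(y,v')\in D$, so that $v'=2y^2\ge v$ and $(y,v)\in D$. This proves (B2). Since $F$ is nonlattice, Theorems 2 and 3 both apply.

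## Appendix: Proofs of Lemma 4, (3.9) and the remaining case of Theorem 2

**Proof of Lemma 4.** Let $\chi$ be continuous and integrable, with Fourier transform supported in $\|v\|\le r$. If $r$ is small, then $|E^\theta e^{iv'\xi_1}|\le e^{-c\|v\|^2}$ on this ball. If $F$ is nonlattice, this holds for every $r$, with $c$ depending on $r$. Fourier inversion, the substitution $v\mapsto v/\sqrt k$ and dominated convergence give, uniformly in $z$ and $\theta$,
$$E^\theta\chi(\bar S_k-z)=N_k(z;\theta)\int\chi+o(k^{-d/2}).\tag{A.1}$$
The indicator of a cube lies between two such functions with arbitrarily close integrals. This proves (iii), which is a uniform version of Stone's theorem [17].

For small $r$, choose a Schwartz function $\chi\ge0$ of this kind with $\chi\ge1$ on the unit ball. Then (A.1) shows that every unit cube has probability at most $C(k+1)^{-d/2}$ under the law of $\bar S_k$. The function $\chi(x)(1-\|x\|^2/\ell^2)$ is also of this kind. It is nonpositive outside $B(0,\ell)$, and it has positive integral when $\ell$ is large. Applying (A.1) to it proves (ii).

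For (i), put $l=k+j+1$. We have $u_k\le(k+1)^{-d/2}$, and the suprema of $u_k$ over the cubes of a unit grid have bounded sum. Hence
$$\sup_zE^\theta u_k(z+\bar S_j)\le Cl^{-d/2}.\tag{A.2}$$
This proves (i) when $\|z\|\le\sqrt l$. Otherwise $u_{k+j}(z)\asymp\sqrt l\,\|z\|^{-d-1}$. Split $\bar S_j=S'+S''$ into sums over $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ steps. One of $z+\bar S_j$, $S'$ and $S''$ has norm at least $\|z\|/3$.

In the first case $u_k(z+\bar S_j)\le C\sqrt l\,\|z\|^{-d-1}$. Each of the other two cases has probability at most $C(\sqrt l/\|z\|)^{d+1}$, by Markov's inequality. Conditioning on the large half and applying (A.2) to the other half supplies the remaining factor $Cl^{-d/2}$. ∎

**Proof of (3.9).** Consider the cubes $Q$ of a unit grid that meet $n(\Gamma\cap U')$. In each, choose a point $y=n\mu$ of that set, and put $B=Q\cap n\Gamma$ and $\theta=\theta_\mu$. We may replace $A'$, and the region of integration in $\tilde f_t^{\,a}$, by the corresponding unions of the sets $B$. The error is $o(p_n)$, because $\phi\ge I+\eta$ on $\Gamma\setminus U'$.

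By (B1), there is an integer $l$ with the following property. When a cube in $nU$ of side at most 1 is divided into $l^d$ equal subcubes, one of them misses $\partial(n\Gamma)$. After $j$ subdivisions of $Q$, the subcubes that meet the boundary therefore have total volume at most $(1-l^{-d})^j$. So Lemma 4(iii) applies uniformly to the sets $B$. With a change of measure it gives
$$E_t[a(S_n/n)\mathbf 1_B(S_n)]=e^{-n\phi(\mu)}L_t(\mu)\Big\{a(\mu)N_{n-t}(S_t-t\mu;\theta)\int_Be^{-\theta'(x-y)}dx+o(n^{-d/2})\Big\}.$$
The corresponding part of $\tilde f_t^{\,a}$ is
$$\int_Ba(x/n)e^{-n\phi(x/n)}L_t(x/n)N_{n-t+2}\big(S_{t-1}-(t-1)x/n;\theta_{x/n}\big)\,dx .$$
For $x\in Q$ we have three estimates.

- $n\phi(x/n)=n\phi(\mu)+\theta'(x-y)+O(1/n)$.
- $E|L_t(x/n)-L_t(\mu)|=O(n^{-1/2})$, by Pinsker's inequality.
- The two normal densities are $O(n^{-d/2})$, and they differ by $O(n^{-(d+1)/2}(1+\|\xi_t\|))$.

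The two expressions thus differ in $L^1$ by $o(n^{-d/2})e^{-n\phi(\mu)}$. Finally, (B1) gives $\sum_Qn^{-d/2}e^{-n\phi(\mu)}\le CV_0'\le Cp_n$. ∎

**Proof of Theorem 2(a) under (C1) and (C2).** Recall $\hat\phi$ and $\hat\theta_\mu$ from (3.5). By the strong convexity of $\psi$ on compact convex subsets of $\Theta^o$, the map $\mu\mapsto\hat\theta_\mu$ is Lipschitz. We use the martingale
$$V_t=n^{d/2}\int_{\Gamma\cap U}\exp\{\hat\theta_\mu'S_t-t\psi(\hat\theta_\mu)-n\hat\phi(\mu)\}\,d\mu+V_t'' .$$
By (C2), $w_t\le W(\xi_t)$ for a fixed $W\in L^2(F)$.

On $\Gamma\cap U$, strong convexity and (3.5) give
$$\phi(\mu)-\hat\phi(\mu)\le(\theta_\mu-\hat\theta)'(\mu-\mu_{\hat\theta})\le C\|\mu-\mu_{\hat\theta}\|^2\le C(\hat\phi(\mu)-I)^2 .$$
Splitting the integral according to whether $\hat\phi-I\le n^{-1/2}$, and using (3.7), we get $V_0\le Cp_n$.

We next show that
$$f_t\le Cb_tV_t,\qquad b_t=\{n/(n-t+1)\}^{1/2}.\tag{A.3}$$
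By (C1), each $\nu\in\Gamma\cap U'$ lies in a closed ball of fixed radius contained in $\Gamma\cap U$. This ball contains a cylinder of radius $n^{-1/2}$ and height $1/n$ whose center is within $C/n$ of $\nu$. By central symmetry, $\hat\theta_\nu'(\nu-\mu)\ge-C/n$ for $\mu$ in half of the cylinder. The Lipschitz property then gives $\hat\theta_\mu'(\nu-\mu)\ge-C/n$ there. Taking $\nu=S_n/n$ shows that $\sqrt n\,V_n\ge c_1$ on $A'$, for some $c_1>0$.

Regard $V_n$ as a log-convex function of $x=S_n$, and define the convex sets $\mathcal C_j=\{x:\sqrt n\,V_n(x)<c_1e^j\}$, $j\ge0$. We have $V_n(n\mu_0)\le V_0\le e^{-nI/2}$. By convexity of $\log V_n$, moving a point of $nU\cap\mathcal C_{j+1}$ a fraction $4/(nI)$ of the way to $n\mu_0$ brings it into $\mathcal C_j$. So $nU\cap(\mathcal C_{j+1}\setminus\mathcal C_j)$ lies in a shell of bounded width around $\mathcal C_j$.

Under the measure $V_n\,dP/V_0$, given $\mathcal F_t$, the remaining increments form a mixture of $P^\theta$-walks with $\theta$ in a compact subset of $\Theta^o$. We use two results from [1], both uniform over convex sets. The error of the normal approximation for a sum of $k$ terms is $O(k^{-1/2})$, and a shell of width $\epsilon$ has standard normal measure $O(\epsilon)$. Each of our shells therefore has conditional probability at most $C(n-t+1)^{-1/2}$. Hence
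$$P(A'|\mathcal F_t)\le CV_t\sum_{j\ge0}\sqrt n\,e^{-j}(n-t+1)^{-1/2}.$$
Together with $P(A''|\mathcal F_t)\le V_t''$, this proves (A.3).

Since $V$ is a martingale, iterating (2.3) with $\tilde\zeta=V_t$ gives
$$E[Z_t\gamma_t(\zeta)]=V_0E\Big[\zeta\prod_{s\le t}\Big(1-\frac1m+\frac{w_s}m\Big)\Big].$$
By (2.6) and (A.3), it follows that
$$m\operatorname{Var}(\hat\alpha_{\rm B})\le CV_0\sum_{t=1}^nb_t\,E\Big[\mathbf 1_AW(\xi_t)\prod_{s<t}\Big(1+\frac{W(\xi_s)}m\Big)\Big].$$
The event $A$ is symmetric in the increments, and $b_j\le\sqrt j$. So for any $j$ distinct indices $s$,
$$E\Big[\mathbf 1_A\prod_s W(\xi_s)\Big]=E\Big[f_j\prod_{s\le j}W(\xi_s)\Big]\le Cb_jV_0\{EW^2(\xi_1)\}^j\le CV_0C_2^{\,j}$$
for a constant $C_2$. Expanding the product and using $\sum_t b_t\le2n$, we obtain
$$\operatorname{Var}(\hat\alpha_{\rm B})\le Cp_n^2\,\frac nm\,e^{C_2n/m}\le p_n^2(e^{C'n/m}-1).$$
∎
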